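\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\hs}[1]{\|#1\|_{\mathrm{HS}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vertk}{\stackrel{\mathcal D}{\longrightarrow}}

\title{Limit laws for large nearest neighbor balls\\ under Gaussian measures on Banach spaces}
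\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ independent points from a Gaussian measure on a separable Banach space. We prove that the number of $k$th-nearest neighbor balls with large probability content is asymptotically Poisson, with the rate $\log\log n/\log n$ known for the Euclidean unit cube. Nothing is assumed about the norm or the covariance, so Brownian paths in the supremum norm are included. This answers a question of Chenavier, Henze and Otto. The limit law extends to densities, relative to a Gaussian measure, that are locally bounded above and below, but not to all densities. The main tool is a dimension-free bound on the overlap of two randomly centered Gaussian balls, which we prove by optimal transport.
\end{abstract}

\section{Introduction and main results}

We begin with a result of Chenavier, Henze and Otto \cite{CHO}. Let $X_1,X_2,\ldots$ be independent random elements of a separable metric space $(S,\rho)$ with common distribution $\mu$. Denote closed balls by $B(x,r)$, and assume that spheres are null sets:
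\begin{equation}\label{null}
\mu(\{y:\rho(x,y)=r\})=0,\qquad x\in S,\ r\ge 0.
\end{equation}
Fix $k\ge1$ and $t\in\RR$. Let $R_{i,n,k}$ be the $k$th smallest of the distances $\rho(X_i,X_j)$, $j\le n$, $j\ne i$, and put
\begin{gather*}
v_{n,k}:=\frac{t+\log n+(k-1)\log\log n-\log(k-1)!}{n},\\
C_{n,k}:=\sum_{i=1}^n\ind\big\{\mu(B(X_i,R_{i,n,k}))>v_{n,k}\big\},\qquad
P_{n,k}:=\max_{i\le n}\mu(B(X_i,R_{i,n,k})).
\end{gather*}
The mean number of exceedances depends neither on the space nor on $\mu$, and Theorem 1.1 of \cite{CHO} states that
\begin{equation}\label{mean}
\lambda_n:=\E[C_{n,k}]=\e^{-t}+O\Big(\frac{\log\log n}{\log n}\Big).
\end{equation}
If $S$ is the Euclidean cube $[0,1]^d$ and $\mu$ has a density between two positive constants, Theorem 1.2 of \cite{CHO} gives the total variation bound
\begin{equation}\label{rate}
d_{TV}\big(C_{n,k},\Po(\e^{-t})\big)=O\Big(\frac{\log\log n}{\log n}\Big).
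\end{equation}
For $k=1$, the Poisson limit is due to Gy\"orfi, Henze and Walk \cite{GHW}.

The authors of \cite{CHO} point out that \eqref{mean} applies to function spaces, their example being Wiener measure on $C[0,1]$ with the supremum metric. They ask for conditions under which convergence in distribution holds beyond finite dimensions. The aim of this paper is to prove the Poisson limit for that example and for every other Gaussian measure on a separable Banach space.

Our first result describes what is true without any geometry. Write $\mathrm G(t):=\exp(-\e^{-t})$.

\begin{theorem}\label{thm:metric}
Assume \eqref{null}.
\begin{enumerate}
\item[{\rm a)}] We have $\PP(P_{n,k}\le v_{n,k})\ge \exp(-\lambda_n)-O((\log n)^2/n)$, with a constant that depends only on $k$ and $t$.
\item[{\rm b)}] $C_{n,k}\vertk\Po(\e^{-t})$ if, and only if, $\PP(P_{n,k}\le v_{n,k})\to \mathrm G(t)$.
\end{enumerate}
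\end{theorem}

Thus critical values for $P_{n,k}$ taken from the Gumbel law are asymptotically valid in every space, though they may be conservative. Our main result shows that they are asymptotically exact for Gaussian data.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a Gaussian measure, other than a point mass, on a separable Banach space $(E,\|\cdot\|)$. Suppose that $\mu$ has density $f$ with respect to $\gamma$.
\begin{enumerate}
\item[{\rm a)}] If $\mu$-almost every point has a neighborhood on which $f$ lies between two positive constants, then $C_{n,k}\vertk\Po(\e^{-t})$.
\item[{\rm b)}] If $f$ lies between two positive constants on $E$, in particular if $\mu=\gamma$, then \eqref{rate} holds. Moreover, $d_{TV}(C_{n,k},\Po(\lambda_n))=O(1/\log n)$. If the support of $\gamma$ is infinite-dimensional, this distance is $O((\log n)^{-A})$ for every $A>0$.
\end{enumerate}
\end{theorem}

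\begin{corollary}
Under the condition of Theorem \ref{thm:main}\,{\rm a)},
\[
\lim_{n\to\infty}\PP\big(nP_{n,k}-\log n-(k-1)\log\log n+\log(k-1)!\le t\big)=\mathrm G(t),\qquad t\in\RR.
\]
\end{corollary}

\begin{remark}
Part b) covers every Gaussian process with continuous paths on a compact metric space, in the supremum norm. Part a) covers every continuous $f$. Examples are posterior distributions with a Gaussian prior and a continuous likelihood, and all continuous Lebesgue densities on $\RR^d$. Another example is the law of a real diffusion $\dd Y=b(Y)\,\dd s+\dd W$, $Y_0=0$, with bounded $b\in C^1(\RR)$. By the formulas of Girsanov and It\^o, its density with respect to Wiener measure is
\[
f(x)=\exp\Big(\int_0^{x(1)}b(u)\,\dd u-\frac12\int_0^1(b^2+b')(x(s))\,\dd s\Big).
\]
\end{remark}

The difficulty in Theorem \ref{thm:main} is to exclude clusters of exceedances. In infinite dimensions, most of the mass of a ball may lie on atypical points, and these may belong to very many other balls. The next theorem limits this effect. For $x$ in the support of $\gamma$ and $w\in(0,1)$, let $D_w(x)$ be the ball with center $x$ and $\gamma$-measure $w$, and put
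\[
\theta_w(x,y):=\gamma\big(D_w(x)\cap D_w(y)\big)/w,\qquad L:=\log(1/w).
\]

\begin{theorem}\label{thm:overlap}
Let $A\ge1$, and let $\gamma$ be a Gaussian measure with infinite-dimensional support on a separable Banach space. For all sufficiently small $w$, there is a Borel set $\GG_w$ with $\gamma(\GG_w^c)\le L^{-A}$ such that
\begin{align}
\gamma^{\otimes2}\big\{(x,y)\in\GG_w^2:\theta_w(x,y)>L^{-A}\big\}&\le w\exp\big(C_A\sqrt{L\log L}\big),\label{ova}\\
\gamma^{\otimes2}\big\{(x,y)\in\GG_w^2:\theta_w(x,y)>1-\varepsilon\big\}&\le wL^{-A}\exp\big(C\sqrt{\varepsilon L}\big),\qquad 0<\varepsilon\le L^{-1/3}.\label{ovb}
\end{align}
Here $C$ is an absolute constant, and $C_A$ depends only on $A$.
\end{theorem}

On a flat torus, two random balls of measure $w$ overlap with probability of order $w$. By \eqref{ova}, the same upper bound holds for substantial overlaps of Gaussian balls in any norm, up to a factor $w^{-o(1)}$.

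Finally, the condition on $f$ in Theorem \ref{thm:main} cannot be omitted.

\begin{theorem}\label{thm:counter}
For each $k$, $t$ and $\varepsilon>0$, there are a Gaussian measure on a separable Hilbert space and a density $f\ge1/2$ with respect to it such that $\limsup_{n\to\infty}\PP(C_{n,k}=0)\ge1-\varepsilon$.
\end{theorem}

\begin{remark}
Poisson process approximations for large nearest neighbor balls were obtained in \cite{BSY,Otto} for Euclidean space and in \cite{OT} for hyperbolic space. These results are finite-dimensional. The proof in \cite{CHO} uses a partition into cubes, and the one in \cite{GHW} uses a doubling condition and a finite covering by cones. None of these tools is available here. Even Vitali's covering theorem and the density theorem can fail for Gaussian measures \cite{Pr1,Pr2}, and the example behind Theorem \ref{thm:counter} is in the spirit of those papers. Theorem \ref{thm:metric}\,a) sharpens, asymptotically, the universal tail bound $\e^{-t}$ of \cite{GHW} to $1-\mathrm G(t)$.

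The measure of a single randomly centered Gaussian ball, and its concentration, were studied by Dereich and Lifshits \cite{DL}. Our Lemma \ref{le:diff} adapts the change of variables used by Barthe \cite{Barthe} for Young's inequality and by Rioul \cite{Rioul} for the entropy power inequality, together with the remainder term of Courtade, Fathi and Pananjady \cite{CFP}. Lemma \ref{le:laplace} uses the transport method of \cite{CE}. Without evenness, and with $1/2$ in place of $1/4$, it is a known bound for convex functions, see \cite{BG}. The gain from evenness parallels the one in \cite{CFM}.
\end{remark}

\section{Proofs}

Throughout, $n$ is large, $\ell:=\log n$ and $v:=v_{n,k}\sim\ell/n$. Let $B_x$ be the smallest ball with center $x$ and $\mu$-measure $v$. We call $i$ an \emph{exceedance} if $B_{X_i}$ contains at most $k-1$ of the other sample points. Almost surely, $C_{n,k}$ is the number of exceedances. The event that $i$ is an exceedance is independent of $X_i$ and has probability
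\[
p:=\PP\big(\Bin(n-1,v)\le k-1\big)=\lambda_n/n.
\]

\subsection{Proof of Theorem \ref{thm:metric}}

\begin{lemma}\label{le:coupling}
Let $\GG$ be a Borel set with $\mu(\GG)\ge1/2$. Let $W$ be the number of exceedances $i$ with $X_i\in\GG$, and put $\lambda:=\E W=\lambda_n\mu(\GG)$. Then $W$ can be coupled with a nonnegative integer-valued random variable $W'$ such that
\[
\E[Wg(W)]=\lambda\,\E[g(W'+1)]\quad\text{for all }g,\qquad \E(W-W')^+=O(\ell^2/n).
\]
The constant depends only on $k$ and $t$.
\end{lemma}

\begin{proof}
Draw $X_1'$ from $\mu(\cdot\,|\,\GG)$, independently of the sample, and let $N\sim\Bin(n-1,v)$ be the number of $i\ge2$ with $X_i\in B_{X_1'}$. Using only $N$ and independent randomness, choose $N'\le N$ with the law of $N$ given $N\le k-1$. Select $N-N'$ of these $N$ points uniformly, and replace them by independent points from $\mu(\cdot\,|\,B_{X_1'}^c)$. Also replace $X_1$ by $X_1'$. The new sample has the law of the old one, conditioned on $X_1\in\GG$ and on $1$ being an exceedance. Let $W'$ count its exceedances $i\ge2$ that lie in $\GG$. The first assertion follows from exchangeability.

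An index $i$ that is counted by $W$ but not by $W'$ satisfies one of the following conditions: $i=1$; $X_i\in B_{X_1'}$; $X_1'\in B_{X_i}$; or one of the other new points falls into $B_{X_i}$. The expected numbers of indices of the first three kinds are at most $p$, $npv$ and $2npv$.

For $i,j\ge2$, the probability that $i$ is an exceedance and $X_j\in B_{X_1'}$ is $O(pv)$. Indeed, if $j\ne i$, then $i$ remains an exceedance after deletion of $X_j$, and the latter event is independent of $(X_j,X_1')$. Hence $\E[N\ind\{i\text{ is an exceedance}\}]=O(npv)$. Each new point falls into $B_{X_i}$ with conditional probability at most $v/(1-v)$. The fourth kind therefore contributes $O(n^2pv^2)=O(\ell^2/n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:metric}]
Take $\GG=S$. Since $\frac{\dd}{\dd s}\E s^W=\lambda\E s^{W'}$, we have
\[
\e^{-\lambda}-\PP(W=0)=\lambda\int_0^1\e^{-\lambda s}\,\E\big[s^{W'}-s^W\big]\,\dd s.
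\]
Part a) follows from $s^{W'}-s^W\le\ind\{W'<W\}$. On $\{W'>W\}$, we have $\int_0^1(s^W-s^{W'})\,\dd s\ge (W+2)^{-2}$. So if $\PP(W=0)\to \mathrm G(t)$, tightness of $W$ yields $\PP(W'\ne W)\to0$. Then $j\PP(W=j)=\lambda\PP(W=j-1)+o(1)$ for each $j\ge1$, which gives the Poisson limit. The converse is obvious.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

This subsection takes Theorem \ref{thm:overlap} for granted. We refer to \cite{Bog} for standard facts on Gaussian measures. After a translation and a restriction to the support, we may assume from now on that $\gamma$ is centered and has support $E$. For each $x$, the function $r\mapsto\gamma(B(x,r))$ is then positive and log-concave on $(0,\infty)$. Hence it is continuous, and it increases strictly as long as it is less than $1$. Since $\gamma$ has no atoms, \eqref{null} holds.

\paragraph{A bound from the Chen--Stein method}
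Put $u(x,y):=\mu(B_x\cap B_y)$ and $\delta(x,y):=v-u(x,y)$. We omit the arguments when they are clear.

\begin{lemma}\label{le:stein}
Let $\mu(\GG)\ge1/2$ and $0\le s\le1/\ell$, and put
\[
I_n:=\frac{\ell}{v}\int_\GG\int_\GG\ind\{u>sv\}\,\ell^{-\ind\{y\in B_x\}}\,\e^{-n\delta/2}\,\mu(\dd y)\,\mu(\dd x).
\]
Then $d_{TV}(C_{n,k},\Po(\lambda_n))=O\big(\mu(\GG^c)+s\ell+I_n+\ell^2/n\big)$, with a constant that depends only on $k$ and $t$.
\end{lemma}

\begin{proof}
Replacing $C_{n,k}$ by $W$ and $\lambda_n$ by $\lambda$ costs $O(\mu(\GG^c))$. The coupling form of the Chen--Stein bound \cite[Theorem 1.B]{BHJ} gives $d_{TV}(W,\Po(\lambda))=O(\E|W-W'|)$, and
\[
\E|W-W'|=2\E(W-W')^++\lambda^{-1}\big(\E[W(W-1)]-\lambda^2\big).
\]
Let $\pi(x,y)$ be the probability that $1$ and $2$ are both exceedances, given $X_1=x$ and $X_2=y$. The numbers of sample points in two disjoint sets are negatively associated \cite{JP}. If $u\le sv$, we apply this to $B_x\setminus B_y$ and $B_y\setminus B_x$ and compare binomial probabilities term by term:
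\[
\pi(x,y)\le\PP\big(\Bin(n-2,\delta)\le k-1\big)^2\le\frac{p^2}{(1-v)^2}\Big(1+\frac u{1-v}\Big)^{2n}=p^2\big(1+O(s\ell+v)\big).
\]
For the other pairs, we apply it to $B_x$ and $B_y\setminus B_x$ and use Chernoff's bound:
\begin{align*}
\pi(x,y)&\le\PP\big(\Bin(n-2,v)\le k-1-\ind\{y\in B_x\}\big)\,\PP\big(\Bin(n-2,\delta)\le k-1\big)\\
&=O\big(p\,\ell^{-\ind\{y\in B_x\}}\e^{-n\delta/2}\big).
\end{align*}
Integration over $\GG^2$ gives $\E[W(W-1)]\le\lambda^2+O(s\ell+v+I_n)$.
\end{proof}

\paragraph{Localization}
In case b), choose $c$ with $1/c\le f\le c$ and put $\GG_0:=E$. In case a), fix $c\ge1$ and $\rho_0>0$. Let $\GG_0$ be the set of $x$ such that $1/c\le f\le c$ on the open ball of radius $2\rho_0$ around $x$, and $\mu(B(x,\rho_0))\ge v$. By the choice of $c$ and $\rho_0$, we can make $\lim_n\mu(\GG_0^c)$ arbitrarily small. In both cases,
\begin{equation}\label{compare}
1/c\le f\le c\quad\text{on }B_x,\qquad x\in\GG_0.
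\end{equation}
We shall find $\GG\subset\GG_0$ and $s$ for which $\mu(\GG_0\setminus\GG)+s\ell+I_n$ is $O(\ell^{2-A})$ if $\dim E=\infty$, where $A\ge3$ is arbitrary, and $O(1/\ell)$ if $\dim E<\infty$. In view of Lemma \ref{le:stein} and \eqref{mean}, this proves the theorem. Constants may now depend on $c$ and $A$.

\paragraph{Infinite dimension}
Let $\mathcal W:=\{jv/\ell:\ j\in\mathbb N,\ \ell/c\le j\le c\ell+1\}$. Then $\log(1/w)\sim\ell$ uniformly in $w\in\mathcal W$. Put $s:=\ell^{1-A}$ and $\GG:=\GG_0\cap\bigcap_{w\in\mathcal W}\GG_w$, so that $\mu(\GG_0\setminus\GG)=O(\ell^{1-A})$.

Let $x,y\in\GG$. For $w=\max\mathcal W$, \eqref{compare} gives $B_x\subset D_w(x)$ and $B_y\subset D_w(y)$. Thus $u>sv$ implies $\theta_w(x,y)>L^{-A}$, and \eqref{ova} yields
\begin{equation}\label{far}
\mu^{\otimes2}\{(x,y)\in\GG^2:u>sv\}\le v\exp\big(O(\sqrt{\ell\log\ell})\big).
\end{equation}
Next, suppose that $\delta\le iv/\ell$ for an integer $1\le i\le\ell^{3/5}$. Choose $w\in\mathcal W$ with $|w-\gamma(B_x)|\le v/\ell$. Then $|w-\gamma(B_y)|\le v/\ell+c\delta$. Since concentric balls are nested,
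\[
\gamma\big(D_w(x)\setminus D_w(y)\big)\le 2v/\ell+2c\delta<(5c^2i/\ell)\,w.
\]
By \eqref{ovb} and a union bound over $\mathcal W$,
\begin{equation}\label{near}
\mu^{\otimes2}\{(x,y)\in\GG^2:\delta\le iv/\ell\}\le v\,\ell^{1-A}\,\e^{O(\sqrt i)}.
\end{equation}
Split $I_n$ according to the integer part of $\ell\delta/v$. From \eqref{far} and \eqref{near}, we obtain
\[
I_n\le\ell^{2-A}\sum_{i\ge1}\e^{O(\sqrt i)-(i-1)/3}+\ell\exp\big(O(\sqrt{\ell\log\ell})-\lfloor\ell^{3/5}\rfloor/3\big)=O(\ell^{2-A}).
\]

\paragraph{Finite dimension}
We may assume that $E=\RR^d$ and that $\gamma$ is standard, with Lebesgue density $\varphi$. Write $|\cdot|$ for the Euclidean norm. Put $s:=0$ and $\GG:=\{x\in\GG_0:|x|^2\le4\log\ell\}$, so that $\mu(\GG_0\setminus\GG)=O(1/\ell)$. For $x\in\GG$, the function $\varphi$ is at least of order $\ell^{-2}$ on $B(x,1/\ell)$ and varies there by a bounded factor. So the radius $r(x)$ of $B_x$ satisfies $\varphi(x)r(x)^d\asymp v$.

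Let $x,y\in\GG$ and $u>0$. Then $B_x\cup B_y\subset B(x,1/\ell)$, $r(y)\asymp r(x)$ and $\|x-y\|=O(r(x))$. Translating a ball of radius $r$ by $h$ uncovers a fraction at least $\min\{1,\|h\|/(2r)\}$ of each chord parallel to $h$. Applied to the larger of $B_x$ and $B_y$, this gives $n\delta/2\ge c'\ell\|x-y\|/r(x)$ for some $c'>0$. The substitution $y=x+r(x)z$ now shows that
\[
I_n=O\Big(\ell\int_{\RR^d}\ell^{-\ind\{\|z\|\le1\}}\e^{-c'\ell\|z\|}\,\dd z\Big)=O(\ell^{-d}).
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\subsection{Proof of Theorem \ref{thm:overlap}}

Until the last paragraph of this subsection, $\gamma$ is the standard Gaussian measure on $\RR^d$, with density $\varphi$, and balls refer to an arbitrary norm $\|\cdot\|$. The Euclidean and Hilbert--Schmidt norms are $|\cdot|$ and $\hs{\cdot}$, and $\xi,\eta$ are independent with law $\gamma$. The letter $C$ denotes absolute constants, and $L$ exceeds a bound that depends only on $A$.

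The idea is as follows. If many translates $y+K$ of a ball $K$ overlap a set $B$, then $K$ contains many differences $z-y$ with $z\in B$, and this forces a typical translate of $K$ to be large. A sharp form of this argument gives \eqref{ova}. The further gain in \eqref{ovb} is obtained in one of two ways, depending on the covariance matrix of $\gamma$ conditioned on $B$.

\paragraph{Strongly log-concave measures}
A probability measure $\nu=\e^{-U}\gamma$ with convex $U:\RR^d\to(-\infty,\infty]$ is called strongly log-concave. An example is $\gamma_B:=\gamma(\cdot\,|\,B)$ for a convex body $B$. The Brenier map $T$ is the gradient of a convex function that pushes $\gamma$ forward to $\nu$. By Caffarelli's theorem \cite{Caf} it is $1$-Lipschitz, and almost everywhere (see \cite[Chapter 4]{Vil})
\begin{equation}\label{MA}
0<\nabla T\le I,\qquad \log\det\nabla T(\xi)=U(T(\xi))+\tfrac12\big(|T(\xi)|^2-|\xi|^2\big).
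\end{equation}
In particular, $\xi\mapsto\xi-T(\xi)$ is $1$-Lipschitz as well. Let $b$ be the mean of $\nu$. Write $W_2$ for the quadratic Wasserstein distance and $H$ for relative entropy. Via $T$, the Gaussian Poincar\'e inequality, Gaussian concentration and Talagrand's inequality \cite{Tal} yield
\begin{equation}\label{slc}
\Cov\nu\le\E\nabla T(\xi)\le I,\qquad \int\e^{\ip h{z-b}}\nu(\dd z)\le\e^{|h|^2/2},\qquad W_2(\nu',\nu)^2\le2H(\nu'|\nu)
\end{equation}
for all $h\in\RR^d$ and all probability measures $\nu'$. If $\nu'$ is strongly log-concave too, with mean $b'$, then
\begin{equation}\label{moments}
|b-b'|\le W_2(\nu,\nu'),\qquad \hs{\Cov\nu-\Cov\nu'}\le2W_2(\nu,\nu').
\end{equation}
To see the second bound, let $(z,z')$ be an optimal coupling, centered. The difference of the covariances is $\E[(z-z')z^\top]+\E[z'(z-z')^\top]$, and $\E\ip{z-z'}{Rz}\le W_2(\nu,\nu')\hs R$ for every matrix $R$, and likewise with $Rz'$.

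For a ball $K$ centered at $0$, put
\[
\psi(y)=\psi_K(y):=-\log\gamma(y+K),\qquad M=M_K:=\E|\nabla\psi(\xi)|^2.
\]
Differentiation shows that $\nabla\psi(y)$ is the mean of $\gamma_{y+K}$ and that $\nabla^2\psi(y)=I-\Cov\gamma_{y+K}$. So $\psi$ is even and convex, with $\nabla^2\psi\le I$. By \eqref{slc} and \eqref{moments}, $|\nabla\psi|^2\le2\psi$. Together with the Poincar\'e inequality for the odd map $\nabla\psi$, this gives
\begin{equation}\label{Mbound}
M\le2\E\psi(\xi),\qquad M\le\E\hs{\nabla^2\psi(\xi)}^2.
\end{equation}
The measure $\gamma_{y+h+K}$, translated by $-h$, is the tilt of $\gamma_{y+K}$ by $\e^{-\ip hz}$. All exponential tilts have covariance at most $I$, so its entropy relative to $\gamma_{y+K}$ is at most $|h|^2/2$. Hence
\begin{equation}\label{lip}
W_2(\gamma_{y+h+K},\gamma_{y+K})\le2|h|.
\end{equation}
In particular, $\hs{\nabla^2\psi}$ is $4$-Lipschitz.

\paragraph{Two transport inequalities}

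\begin{lemma}\label{le:laplace}
For $s>0$, we have $\log\E\,\e^{-s\psi(\xi)}\le-s\,\E\psi(\xi)+s^2M/4$.
\end{lemma}

\begin{proof}
Put $Z:=\E\,\e^{-s\psi(\xi)}$. Let $T$ be the Brenier map to $Z^{-1}\e^{-s\psi}\gamma$, and let $Y:=\xi-T(\xi)$. We have $\log\det(I-\nabla Y)\le-\tr\nabla Y-\frac12\hs{\nabla Y}^2$. So \eqref{MA} and the convexity of $\psi$ give
\[
\log Z\le\ip\xi Y-\tr\nabla Y-\tfrac12\hs{\nabla Y}^2-\tfrac12|Y|^2-s\psi(\xi)+s\ip{\nabla\psi(\xi)}Y.
\]
Take expectations. The first two terms cancel by Gaussian integration by parts. Since $\psi$ is even, $\E Y=0$, and thus $\E\hs{\nabla Y}^2\ge\E|Y|^2$. It remains to use $s\ip{\nabla\psi}Y-|Y|^2\le s^2|\nabla\psi|^2/4$.
\end{proof}

The constant $1/4$ matters, because it makes $M$ and $|b|^2$ enter the next lemma with the same coefficient.

\begin{lemma}\label{le:diff}
Let $B$ and $V$ be convex bodies with $\gamma(B)=\e^{-L}$ and $\gamma(V)=\e^{-a}$. Let $T_B$ and $T_V$ be the Brenier maps to $\gamma_B$ and $\gamma_V$, and let $b$ be the mean of $\gamma_B$. Suppose that $\EE:=\{T_B(\xi)-T_V(\eta)\in K\}$ has probability at least $\e^{-\sigma}$, and put
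\[
\Delta:=\E\big[\hs{\nabla T_B(\xi)-\nabla T_V(\eta)}^2\,\big|\,\EE\big].
\]
Then
\[
a\ge2\E\psi(\xi)-L-\tfrac12(M-|b|^2)+\tfrac14\Delta-6\sigma-4\sqrt\sigma\,(\sqrt L+\sqrt a).
\]
\end{lemma}

\begin{proof}
Let $b'$ be the mean of $\gamma_V$. Put $\bar z:=T_B(\xi)-b$, $\bar y:=T_V(\eta)-b'$ and $F:=(\bar z-\bar y)/\sqrt2$. The vectors $\zeta:=(\xi-\eta)/\sqrt2$ and $\zeta':=(\xi+\eta)/\sqrt2$ are independent with law $\gamma$. For fixed $\zeta'$, the map $\zeta\mapsto F$ is the Lipschitz gradient of a convex function, with Jacobian matrix
\[
\nabla F=\tfrac12\big(\nabla T_B(\xi)+\nabla T_V(\eta)\big).
\]
It is injective on the set where this matrix exists and is positive definite. On $\EE$, it takes values in a fixed translate of $K/\sqrt2$. By Anderson's inequality, the area formula and Jensen's inequality,
\begin{equation}\label{jensen}
\E\,\e^{-\psi(\xi)}=\gamma(K/\sqrt2)\ge\E\big[\ind_\EE\,\e^{-J}\big]\ge\exp\big(-\sigma-\E'J\big),
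\end{equation}
where $J:=\frac12(|F|^2-|\zeta|^2)-\log\det\nabla F$ and $\E':=\E[\,\cdot\,|\,\EE]$.

On symmetric matrices $0<R\le I$, the function $-\log\det R$ is $1$-strongly convex in the Hilbert--Schmidt norm. Hence
\[
\log\det\nabla F\ge\tfrac12\log\det\nabla T_B+\tfrac12\log\det\nabla T_V+\tfrac18\hs{\nabla T_B-\nabla T_V}^2.
\]
Insert \eqref{MA}, with $U=-L$ on $B$ and $U=-a$ on $V$, respectively. Expanding the squares, we find
\begin{equation}\label{Jbound}
J\le\tfrac12(L+a)-\tfrac14(|b|^2+|b'|^2)-\tfrac18\hs{\nabla T_B-\nabla T_V}^2+\tfrac12\mathcal R,
\end{equation}
where
\[
\mathcal R:=\ip{\xi-\bar z}\eta+\ip{\bar z}{\eta-\bar y}-\ip{\bar z}b-\ip{\bar y}{b'}.
\]

The law of $(\xi,\eta)$ given $\EE$ has entropy at most $\sigma$ relative to $\gamma^{\otimes2}$. The chain rule for entropy, Talagrand's inequality and the contraction property therefore give
\[
\E'\big|\E'[\eta\,|\,\xi]\big|^2,\quad \E'\big|\E'[\bar z\,|\,\eta]\big|^2,\quad|\E'\bar z|^2,\quad|\E'\bar y|^2\ \le\ 2\sigma.
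\]
Moreover, $|b|^2+\E|\xi-\bar z|^2=W_2(\gamma_B,\gamma)^2\le2L$. Since $\xi-\bar z$ is a $1$-Lipschitz function of $\xi$, Talagrand's inequality also gives $(\E'|\xi-\bar z|^2)^{1/2}\le\sqrt{2L}+\sqrt{2\sigma}$. The same bounds, with $a$ in place of $L$, hold for $b'$ and $\eta-\bar y$. By the Cauchy--Schwarz inequality,
\[
\E'\mathcal R\le4\sqrt\sigma\,(\sqrt L+\sqrt a+\sqrt\sigma).
\]
The assertion follows from this bound, \eqref{jensen}, \eqref{Jbound} and Lemma \ref{le:laplace} with $s=1$.
\end{proof}

\paragraph{Typical centers}
Put $\tau:=\sqrt{(A+2)\log L}$. As the radius of $K$ grows, $\E\psi_K(\xi)$ decreases continuously from $\infty$ to $0$. For $j=1,\ldots,\lceil2L\rceil$, let $K_j$ be the centered ball with $\E\psi_{K_j}(\xi)=j$, and put
\[
\psi_j:=\psi_{K_j},\qquad M_j:=M_{K_j},\qquad\Lambda_j:=\tau\sqrt{M_j}+\tau^2.
\]
By \eqref{Mbound}, $M_j\le2j\le6L$. With a point $x$ we associate the ball $B:=D_w(x)$, its radius $r(x)$, the measure $\beta:=\gamma_B$ and the mean $b$ of $\beta$. We also put
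\[
Q:=I-\Cov\beta,\qquad q:=\hs Q,
\]
and we let $N=N(x)$ be the number of eigenvalues of $\Cov\beta$, with multiplicity, that are at most $1/2$.

\begin{lemma}\label{le:typical}
There is a Borel set $\GG$ with $\gamma(\GG^c)\le L^{-A}$ that has the following property. Each $x\in\GG$ has an index $j=j(x)$ such that $B\subset x+K_j$ and, for all $y\in\GG$,
\[
\max\big\{L-j,\ L-\psi_j(y),\ M_j-|b|^2\big\}\le C\Lambda_j,\qquad\sqrt{M_j}\le q+C\tau.
\]
\end{lemma}

\begin{proof}
Let $\GG$ be the set of $x$ such that, for all admissible $j$,
\begin{align*}
|\psi_j(x)-j|&\le C\Lambda_j,& \psi_{j+1}(x)-\psi_j(x)&\le C\tau^2,\\
|\nabla\psi_j(x)|&\ge\sqrt{M_j}-C\tau,&\hs{\nabla^2\psi_j(x)}&\ge\sqrt{M_j}-C\tau.
\end{align*}
Each condition fails with probability at most $\e^{-\tau^2}$ if $C$ is large. For the two in the second line, this follows from \eqref{Mbound} and Gaussian concentration of Lipschitz functions. For the first one, use Markov's inequality and the Maurey--Pisier inequality \cite{Pis} with $m=\tau^2$:
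\[
\|\psi_j-j\|_{L^m(\gamma)}\le C\sqrt m\,\big\||\nabla\psi_j|\big\|_{L^m(\gamma)}\le C\sqrt m\,\big(\sqrt{M_j}+\sqrt m\big).
\]
Finally, $\chi(x):=\psi_{j+1}(x)-\psi_j(x)$ equals $H(\gamma_{x+K_{j+1}}|\gamma_{x+K_j})$ and has mean $1$. By \eqref{slc} and \eqref{moments}, $|\nabla\chi|\le\sqrt{2\chi}$. So $\sqrt\chi$ is $1$-Lipschitz, and concentration applies again. A union bound gives $\gamma(\GG^c)\le L^{-A}$.

If $x\in\GG$, then $\psi_1(x)\le L<\psi_{\lceil2L\rceil}(x)$. Define $j$ by $\psi_j(x)\le L<\psi_{j+1}(x)$. Then $B\subset x+K_j$ and $H(\beta|\gamma_{x+K_j})=L-\psi_j(x)\le C\tau^2$. By \eqref{slc} and \eqref{moments}, both $|b-\nabla\psi_j(x)|$ and $\hs{Q-\nabla^2\psi_j(x)}$ are at most $C\tau$. All assertions now follow from the definition of $\GG$.
\end{proof}

Fix $x\in\GG$, and drop the index $j=j(x)$ from $K$, $\psi$, $M$ and $\Lambda$. For $s=\e^{-\sigma}\in(0,1)$, put
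\[
U_s:=\{y:r(y)\le r(x),\ \theta_w(x,y)>s\},\qquad V_s:=\{y:\beta(y+K)\ge s\}.
\]
If $r(y)\le r(x)$, then $D_w(y)\subset y+K$. Hence $U_s\subset V_s$. The compact set $V_s$ contains a neighborhood of $x$, and it is convex by Pr\'ekopa's theorem. Lemma \ref{le:diff} thus applies with $V=V_s$. Together with Lemma \ref{le:typical}, it shows that $a:=-\log\gamma(V_s)$ satisfies
\begin{equation}\label{key}
a>4L\qquad\text{or}\qquad a\ge L+\tfrac14\Delta-C\Lambda-C\big(\sigma+\sqrt{\sigma L}\big).
\end{equation}

\paragraph{Nearly identical balls}
Let $0<\varepsilon\le L^{-1/3}$ and $s=1-\varepsilon$. We have to recover the loss $C\Lambda$ in \eqref{key} and to gain a power of $L$. The first lemma treats balls that compress $\gamma$ slightly in many directions.

\begin{lemma}\label{le:soft}
There is an absolute constant $C_1$ such that, if $q\ge C_1\tau$ and $N\le q^2/2$, then
\[
\gamma(U_s\cap\GG)\le wL^{-A-2}\exp\big(C\sqrt{\varepsilon L}\big).
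\]
\end{lemma}

\begin{proof}
Put $V:=V_s$ and $\kappa:=-\log\gamma_V(\GG)$, so that $\gamma(U_s\cap\GG)\le\e^{-a-\kappa}$. We may assume that $a\le4L$ and $\kappa<\infty$. By Lemma \ref{le:typical}, $\Lambda\le Cq^2/C_1$. In view of \eqref{key}, it suffices to show, for large $C_1$, that
\begin{equation}\label{dicho}
\kappa+\Delta/4\ge q^2/20000.
\end{equation}
So suppose that $\kappa\le q^2/20000$.

The function $\Omega(y):=W_2(\gamma_{y+K},\beta)$ is $2$-Lipschitz by \eqref{lip}. For $y\in V\cap\GG$, compare both measures with $\gamma_{B\cap(y+K)}$. By \eqref{slc} and Lemma \ref{le:typical},
\[
\Omega(y)\le\sqrt{2\sigma}+\sqrt{2(\sigma+L-\psi(y))}\le C\sqrt\Lambda.
\]
Put $Y:=T_V(\eta)$. Since $W_2(\gamma_{V\cap\GG},\gamma_V)\le\sqrt{2\kappa}$, it follows for large $C_1$ that
\[
\omega:=\big(\E\,\Omega(Y)^2\big)^{1/2}\le C\sqrt\Lambda+2\sqrt{2\kappa}\le q/24.
\]
By \eqref{moments}, $|\nabla\psi(Y)-b|\le\Omega(Y)$ and $\hs{\nabla^2\psi(Y)-Q}\le2\Omega(Y)$. Gaussian integration by parts gives
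\[
\E\ip{\nabla\psi(Y)-b}{Q\eta}=\E\tr\big(Q\,\nabla^2\psi(Y)\,\nabla T_V(\eta)\big).
\]
The left side is at most $q\omega$. Since $0\le\nabla T_V\le I$, replacing $\nabla^2\psi(Y)$ by $Q$ changes the right side by at most $2q\omega$. Therefore
\[
\E\tr\big(Q^2\nabla T_V(\eta)\big)\le3q\omega\le q^2/8.
\]
On the other hand, \eqref{slc} yields
\[
\E\tr\big(Q^2\nabla T_B(\xi)\big)\ge\tr\big(Q^2(I-Q)\big)\ge\tfrac12(q^2-N)\ge q^2/4.
\]
So $Z:=\tr\big(Q^2(\nabla T_B(\xi)-\nabla T_V(\eta))\big)$ has mean at least $q^2/8$. As $|Z|\le q^2$ and $\PP(\EE^c)\le\varepsilon$, we obtain $\E[Z\,|\,\EE]\ge q^2/8-2\varepsilon q^2\ge q^2/16$. Finally, $|Z|\le q\hs{\nabla T_B(\xi)-\nabla T_V(\eta)}$. Hence $\Delta\ge q^2/256$, which proves \eqref{dicho}.
\end{proof}

The second lemma exploits the directions in which $\beta$ has small variance.

\begin{lemma}\label{le:thin}
If $N\ge2$, then $\gamma(U_s)\le(C\varepsilon^{1/4})^{N-1}\int\e^{-\psi}\,\dd\beta$.
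\end{lemma}

\begin{proof}
Let $z$ have law $\beta$. Choose a subspace $\mathcal H\subset b^\perp$ of dimension $N-1$ such that $\E\ip hz^2\le|h|^2/2$ for $h\in\mathcal H$. The $\gamma$-density of $z+h$ is
\[
p_h(\cdot):=w^{-1}\,\ind_{B+h}(\cdot)\,\exp\big(\ip h{\cdot}-|h|^2/2\big).
\]
By \eqref{slc} and a Taylor expansion, there is an absolute $c_0\in(0,1)$ such that all $h\in\mathcal H$ with $|h|\le c_0$ satisfy
\begin{align}
\int p_h^2\,\dd\gamma&=w^{-1}\,\E\,\e^{\ip hz+|h|^2/2}\le\e/w,\label{t1}\\
\PP(z+h\in B)&\le\E\,\e^{\ip hz-|h|^2/2}\le\e^{-|h|^2/2}\big(1+|h|^2/4+C|h|^3\big)\le1-|h|^2/8,\label{t2}\\
\mathsf d(h)&:=\int(p_h-p_0)^+\,\dd\gamma\le\PP(z+h\notin B)+C|h|.\label{t3}
\end{align}
Since $\mathsf d(h)$ is the total variation distance between $\beta$ and its translate by $h$, the function $\mathsf d$ is even and subadditive.

Let $y,y'\in U_s$ with $h:=y'-y\in\mathcal H$. We claim that
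\begin{equation}\label{section}
|h|+\mathsf d(h)\le C\varepsilon^{1/4}.
\end{equation}
By symmetry, we may assume that $r(y)\le r(y')$, so that $D_w(y)+h\subset D_w(y')$. Let $h'$ lie on the segment $[0,h]$, with $|h'|\le c_0$. If $z\in D_w(y)\cap D_w(y')$, then $z+h'\in D_w(y')$ by convexity. Since $\gamma(D_w(y')\setminus B)\le\varepsilon w$, \eqref{t1} and the Cauchy--Schwarz inequality give
\[
\PP(z+h'\notin B)\le2\varepsilon+\sqrt{\e\,\varepsilon}\le4\sqrt\varepsilon.
\]
By \eqref{t2}, $|h'|\le6\varepsilon^{1/4}<c_0$ for every such $h'$. Hence $h'=h$ is admissible, and \eqref{section} follows from \eqref{t3}.

By \eqref{section}, there is an integer $m\ge\varepsilon^{-1/4}/C$ such that $|mh|\le1$ and $\mathsf d(mh)\le1/4$ for all such differences $h$. Let $\mathcal A$ be a translate of $\mathcal H$ for which $F:=U_s\cap\mathcal A$ is nonempty. Choose $y\in F$ with $\varphi(y)\ge\frac12\sup_F\varphi$, and put
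\[
P:=\big\{h\in m(F-y)\cup m(y-F):\ \ip hy\le0\big\}.
\]
In terms of $(N-1)$-dimensional volume, $\vol P\ge\frac12m^{N-1}\vol F$. Each $h\in P$ satisfies $\varphi(y+h)\ge\e^{-1/2}\varphi(y)$ and $\beta(y+h+K)\ge\beta(y+K)-\mathsf d(h)\ge1/2$. Consequently,
\[
\int_{\mathcal A}\beta(y'+K)\,\varphi(y')\,\dd y'\ge\frac{m^{N-1}}{14}\int_F\varphi(y')\,\dd y'.
\]
Now integrate over all translates $\mathcal A$. Since $K=-K$, the left side becomes $\int\gamma(z+K)\,\beta(\dd z)=\int\e^{-\psi}\,\dd\beta$.
\end{proof}

\begin{proposition}\label{prop:finite}
For each $A\ge1$ there are constants $L_0$, $N_0$ and $C_A$ with the following property. For every $d$, every norm on $\RR^d$ and every $L\ge L_0$, the set $\GG$ of Lemma \ref{le:typical} satisfies \eqref{ova}, and the set $\{x\in\GG:N(x)\ge N_0\}$ satisfies \eqref{ovb}.
\end{proposition}

\begin{proof}
At the cost of a factor $2$, we only count pairs with $r(y)\le r(x)$. Then \eqref{ova} follows from \eqref{key} with $\sigma=A\log L$, because $M\le6L$.

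For \eqref{ovb}, we integrate $\gamma(U_s\cap\GG)$ over $x$, where $s=1-\varepsilon$. The points $x$ to which Lemma \ref{le:soft} applies contribute at most $wL^{-A-2}\exp(C\sqrt{\varepsilon L})$. The other points satisfy $q^2\le C_1^2\tau^2+2N$. For them, Lemma \ref{le:typical} gives
\[
2(L-j)+M_j\le C_2(N+\tau^2)
\]
with an absolute constant $C_2$. For large $L$, we have $(C\varepsilon^{1/4})^{N-1}\e^{C_2N}\le L^{-N/50}$ for all $N\ge2$. If $N\ge N_0:=\lceil50(C_2+1)(A+2)\rceil$, Lemma \ref{le:thin} and $B\subset x+K_j$ thus yield
\[
\gamma(U_s)\le L^{-A-2}\,\e^{-2(L-j)-M_j}\int\e^{-\psi_j}\,\dd\beta\le wL^{-A-2}\,\e^{2j-M_j}\int_{x+K_j}\e^{-\psi_j}\,\dd\gamma.
\]
For each fixed $j$, Fubini's theorem and Lemma \ref{le:laplace} show that
\[
\int\!\!\int_{x+K_j}\e^{-\psi_j}\,\dd\gamma\,\gamma(\dd x)=\E\,\e^{-2\psi_j(\xi)}\le\e^{-2j+M_j}.
\]
Summing over $j$, we see that these points contribute at most $3wL^{-A-1}$.
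\end{proof}

\paragraph{Passage to infinite dimension}
Now let $\gamma$ be centered, with infinite-dimensional support $E$. There are functionals $g_i\in E^*$, independent and standard normal under $\gamma$, and vectors $e_i\in E$ with $g_i(e_j)=\ind\{i=j\}$, such that
\[
\Pi_dx:=\sum_{i\le d}g_i(x)e_i\longrightarrow x\qquad\text{for $\gamma$-almost all }x,
\]
see \cite[Section 3.5]{Bog}. We identify the range of $\Pi_d$ with $\RR^d$. Let $r^{(d)}(x)$ and $\theta^{(d)}(x,y)$ be the radius and the overlap at $\Pi_dx$ and $\Pi_dy$ in this space. Spheres are null sets, and $\gamma(B(x,\cdot))$ increases strictly at the radius $r(x)$ of $D_w(x)$. By dominated convergence, it follows for fixed $w$ that $r^{(d)}\to r$ and $\theta^{(d)}\to\theta_w$ almost everywhere.

We apply Proposition \ref{prop:finite} with $A+1$ in place of $A$. Choose $r_0>0$ so small that $|\sum_{i\le N_0}h_ig_i(z)|\le1/2$ whenever $|h|\le1$ and $\|z\|\le r_0$. If $d\ge N_0$ and $r^{(d)}(x)\le r_0$, the min-max principle gives $N(\Pi_dx)\ge N_0$.

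Let $\mathcal K$ be the unit ball of the Cameron--Martin space. For small $w$ and $x\in\sqrt L\,\mathcal K+B(0,r_0/4)$, the Cameron--Martin formula yields
\[
\gamma(B(x,r_0/2))\ge\e^{-L/2}\gamma(B(0,r_0/4))>w.
\]
By the Gaussian isoperimetric inequality, we conclude that $\gamma(r\ge r_0)\le\e^{-L/3}$ for small $w$.

Let $\chi_d(x)$ be the indicator that $\Pi_dx$ lies in the set of Lemma \ref{le:typical}. Along a subsequence, $\chi_d$ converges weakly in $L^2(\gamma)$ to some $\chi$ with $0\le\chi\le1$ and $\int(1-\chi)\,\dd\gamma\le L^{-A-1}$. Then $\chi_d\otimes\chi_d\to\chi\otimes\chi$ weakly in $L^2(\gamma^{\otimes2})$. For $s\in(0,1)$, put
\[
\mathcal U:=\{(x,y):\theta_w(x,y)>s,\ r(x)<r_0,\ r(y)<r_0\},
\]
and define $\mathcal U_d$ likewise with $\theta^{(d)}$ and $r^{(d)}$. Since $\gamma^{\otimes2}(\mathcal U\setminus\mathcal U_d)\to0$,
\[
\int_{\mathcal U}\chi\otimes\chi\,\dd\gamma^{\otimes2}\le\limsup_{d\to\infty}\int_{\mathcal U_d}\chi_d\otimes\chi_d\,\dd\gamma^{\otimes2}.
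\]
For $s=L^{-A}$ and for $s=1-\varepsilon$, Proposition \ref{prop:finite} bounds the right side. Hence $\GG_w:=\{\chi\ge1/2,\ r<r_0\}$ has the required properties, and Theorem \ref{thm:overlap} is proved.\qed

\subsection{Proof of Theorem \ref{thm:counter}}

\begin{proof}
We add to a Gaussian measure a few tiny balls, one of which lies in $B_x$ for most $x$. Fix $\alpha\in(0,1/200)$ and put $\sigma_j:=\alpha^j$. Let $E$ be the Hilbert sum of spaces $\RR^{d_j}$, $j\ge1$. Under $\gamma$, let the blocks $x_j$ of $x$ be independent and centered, with covariance $\sigma_j^2I/d_j$. Put $v_0:=1$, and make the following choices for $j=1,2,\ldots$ in turn.
\begin{enumerate}
\item[(i)] Choose a finite set $Z_j$ in the span of the first $j-1$ blocks such that $(x_1,\ldots,x_{j-1})$ lies within $\sigma_j/10$ of $Z_j$ with probability at least $1-\alpha$.
\item[(ii)] Choose $\rho_j\in(0,\sigma_j/100)$ such that, with probability at least $1-\alpha$, the numbers $\|x-z\|^2$, $z\in Z_j$, differ pairwise by more than $5\sigma_j\rho_j$. These differences involve only the first $j-1$ blocks.
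\item[(iii)] Choose $n_j\ge j$ such that $v_j:=v_{n_j,k}>0$ satisfies $\#Z_j\cdot v_j\le\alpha v_{j-1}$ and $\#Z_j\cdot\PP(\Bin(n_j,v_j/2)\le k)\le\alpha$.
\item[(iv)] Choose $d_j$ such that $|\|x_j\|-\sigma_j|\le\sigma_j/100$ with probability at least $1-\alpha2^{-j}$, and such that this inequality implies $\gamma(B(x,1.1\sigma_j))\le v_j/8$. This is possible because the distance from $x_j$ to an independent $j$th block concentrates at $(\|x_j\|^2+\sigma_j^2)^{1/2}$ as $d_j\to\infty$.
\end{enumerate}
Define
\[
\mu:=(1-s)\gamma+\sum_{j\ge1}\sum_{z\in Z_j}\frac{v_j}2\,\gamma\big(\cdot\,|\,B(z,\rho_j)\big),\qquad s:=\sum_{j\ge1}\#Z_j\cdot\frac{v_j}2\le\alpha.
\]
This measure has a density $f\ge1/2$ with respect to $\gamma$.

Let $n=n_j$. Call $x$ good if the events in (i) and (ii) occur at level $j$, the event in (iv) occurs at all levels $i\le j$, and $\sum_{i>j}\|x_i\|^2\le\sigma_j^2/100$. The other points have $\gamma$-measure at most $4\alpha$, hence $\mu$-measure at most $5\alpha$.

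Let $x$ be good, and let $z$ be the point of $Z_j$ nearest to $x$. The ball $B':=B(x,\|x-z\|+\rho_j)$ has radius at most $1.03\sigma_j$ and contains $B(z,\rho_j)$. By (ii), it misses the other added balls of level $j$. It misses those of each level $i<j$, since $\|x_i\|\ge0.99\sigma_i$. The levels $i>j$ have total mass at most $\alpha v_j$. Hence $\mu(B')\le(1/8+1/2+\alpha)v_j<v_j$, and so $B_x\supset B(z,\rho_j)$.

An exceedance at a good point thus forces one of the balls $B(z,\rho_j)$, $z\in Z_j$, to contain at most $k$ sample points. By (iii), this has probability at most $\alpha$. The expected number of other exceedances is at most $5\alpha\lambda_{n_j}$. Therefore $\PP(C_{n_j,k}>0)\le\alpha(1+5\lambda_{n_j})$, and it remains to choose $\alpha$ small.
\end{proof}

\section{Concluding remarks}

In Theorem \ref{thm:main}, the measure and the norm are fixed. The constants in Proposition \ref{prop:finite} are universal, but its second assertion needs $N_0$ directions of small conditional variance. We have therefore not shown that the convergence is uniform over all Gaussian measures and all norms, and it would be interesting to know whether it is.

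A second question is whether $\gamma$ can be replaced by an arbitrary log-concave measure on a Banach space. The sets $V_s$ remain convex in that case. However, Lemma \ref{le:diff} relies on the rotation invariance of a pair of independent Gaussian vectors, and we know no substitute for it.

\end{document}
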